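\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Acc}{\operatorname{Acc}}

\title{Boundaries of Planar and Minor-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the Poisson boundary of every plane network that has a square
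tiling, with no assumption on its degrees, its conductances or the convergence
of its random walk. The Poisson boundary is the boundary circle of the tiling
with countably many arcs collapsed to points. This removes the convergence
hypotheses from a theorem of Hutchcroft and Peres. Away from these arcs and
countably many further points, the circle also embeds in the Martin boundary.

We then describe the Poisson boundaries of Markov chains on graphs with an
excluded minor. In particular, we answer two questions of Benjamini, Curien and
Georgakopoulos: such a graph is Liouville if and only if two independent random
walks on it intersect infinitely often almost surely, and it is never Liouville
if it is transient and has bounded degrees.
\end{abstract}

\maketitle

\section{Introduction}

The square tiling of Brooks, Smith, Stone and Tutte \cite{BSST} is a geometric
picture of the electric current in a finite planar graph. Benjamini and Schramm
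\cite{BSb} constructed such a tiling for every transient, \emph{uniquely
absorbing} plane graph (see Section~\ref{s:tiling}), and asked whether its
boundary accounts for all the bounded harmonic functions on the graph. We
consider this question for a \textbf{network} $G$, that is, a connected, locally
finite graph $(V,E)$ with conductances $c:E\to(0,\infty)$. The random walk
$X=\langle X_n\rangle_{n\ge0}$ leaves each vertex along an edge chosen with
probability proportional to its conductance, and $P_v$ and $E_v$ refer to the
walk started at $v$. A function $h$ is \textbf{harmonic} if $h(v)=E_v[h(X_1)]$
for all $v$. Bounded harmonic functions correspond to bounded random variables
measurable with respect to the $\sigma$-algebra $\cI$ of shift-invariant events.
To identify the \textbf{Poisson boundary} is to find a random variable that
generates $\cI$ up to null sets.

After the conductances are multiplied by a constant, the tiling associated with
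a root vertex $\rho$ lies in the cylinder $\T\times[0,1]$, where $\T=\R/\Z$.
Each edge becomes a rectangle, and each vertex $v$ becomes a horizontal segment
$I(v)\times\{y(v)\}$. For graphs of bounded degree, the arcs $I(X_n)$ shrink to
a point almost surely \cite{BSb}, and Georgakopoulos \cite{G} proved that this
point generates $\cI$. Analogues for circle packings were proved in
\cite{ABGN,AHNR}. The most general result for tilings that we know of is due to
Hutchcroft and Peres \cite[Theorem 1.1]{HP}. They allow arbitrary degrees and
conductances, but \emph{assume} that $I(X_n)$ shrinks to a point almost surely.
This assumption fails already for a half-line with exponentially growing
conductances. Extending the identification to further graphs of unbounded degree
was proposed by Carmesin and Georgakopoulos \cite{CG}.

Our main theorem applies whenever the tiling is defined. The \textbf{limit set}
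of an infinite path $\gamma$ is
\[
J(\gamma):=\bigcap_{n\ge0}\overline{\bigcup_{m\ge n}I(\gamma_m)}.
\]
It is a point or a closed arc, where $\T$ itself counts as an arc.

\begin{thm}[The Poisson boundary of a tiling]\label{t:main}
Let $G$ be a transient, uniquely absorbing plane network. There is a countable,
possibly empty, family of closed arcs $J_1,J_2,\ldots\subseteq\T$, of positive
length and with disjoint interiors, such that the following hold. Put
$[\theta]=J_i$ if $\theta$ is interior to $J_i$, and $[\theta]=\{\theta\}$ if
$\theta$ is interior to none of the arcs.
\begin{enumerate}
\item Under $P_\rho$, the limit set $J(X)$ has the law of $[\Theta]$, where
$\Theta$ is uniform on $\T$.
\item For every bounded harmonic function $h$ on $G$ there is a bounded Borel
function $f$ on $\{[\theta]:\theta\in\T\}$ such that
\[
h(v)=E_v\big[f(J(X))\big]\qquad\text{for all }v\in V.
\]
\end{enumerate}
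Thus the Poisson boundary of $G$ is the circle, with Lebesgue measure, in which
each arc $J_i$ has been collapsed to an atom.
\end{thm}

The theorem of Hutchcroft and Peres is the case in which there are no arcs.
Theorem~\ref{t:main} shows that their hypothesis holds if and only if the
Poisson boundary has no atoms. It also shows that the walk cannot spiral around
the cylinder forever unless $G$ is \textbf{Liouville}, meaning that its bounded
harmonic functions are constant. Every family of arcs with disjoint interiors
occurs; see the end of Section~\ref{s:poisson}.

\subsection{Excluded minors}
A planar network that is not uniquely absorbing need not have a tiling of the
cylinder. Our second theorem covers such networks, and requires neither
planarity nor reversibility. Consider a Markov chain on a countable set $V$, all
of whose states can be reached from $\rho$. Assume that it is transient, so that
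each state is almost surely visited finitely often. Its \textbf{graph} joins two
states when a step between them is possible in at least one direction. Define
the \textbf{hitting metric} by $d(u,u)=0$ and, for $u\ne v$,
\[
d(u,v):=\inf\big\{P_\rho(X\text{ hits }S):
S\text{ is a finite connected set containing $u$ and $v$}\big\}.
\]
Let $A_0$ be the complement of the union of the atoms of $(\cI,P_\rho)$. We
write $K_\infty$ for the countably infinite complete graph. A graph that
excludes any finite or countable minor excludes $K_\infty$.

\begin{thm}[Poisson boundaries of minor-free chains]\label{t:minor}
Consider a transient Markov chain whose graph has no $K_\infty$ minor.
\begin{enumerate}
\item Almost surely, two independent trajectories started at $\rho$ have
infinitely many states in common if and only if they belong to the same atom of
$\cI$.
\item Almost surely on $A_0$, the trajectory converges to a point $X_\infty$ of
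the completion of $(V,d)$. The law of $X_\infty$ on $A_0$ has no atoms.
\item Suppose that the graph has no $K_{k+1,m}$ minor, where $k,m$ are positive
integers. Then there is an invariant random variable $\iota$ with values in
$\{1,\dots,k\}$ such that, on $A_0$, the pair $(X_\infty,\iota)$ generates $\cI$
up to null sets.
\end{enumerate}
\end{thm}

By (3), the non-atomic part of the Poisson boundary is at most two-to-one over
the metric boundary for every planar chain, and at most $(t-2)$-to-one if there
is no $K_t$ minor. These bounds, and the bound $k$ in (3), are attained by simple
random walks on graphs of bounded degree (Section~\ref{s:sharp}).

Benjamini, Curien and Georgakopoulos \cite{BCG} proved the following statement
for planar graphs, and suggested that it should hold for graphs excluding a
finite minor. It is trivial for recurrent networks, and follows from (1) for
transient ones.

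\begin{corollary}[Liouville and intersection properties]
A network with no $K_\infty$ minor is Liouville if and only if, almost surely,
each of two independent random walks visits the trace of the other infinitely
often.
\end{corollary}

Part (1) also applies to the Doob transform of such a network by a minimal
positive harmonic function $h$, since this transform is Liouville. Hence two
independent $h$-processes on a transient network with no $K_\infty$ minor
intersect infinitely often almost surely.

\subsection{Bounded geometry and rough isometries}
A network has \textbf{bounded local geometry} if its degrees, conductances and
resistances are bounded. A map $\phi$ between the vertex sets of two graphs is a
\textbf{rough isometry} if it preserves graph distances up to fixed
multiplicative and additive errors, and every vertex of the target is within
bounded distance of its image. It is \textbf{regular} if it is Lipschitz and its
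fibres have bounded size.

Benjamini and Schramm \cite{BSa} proved that a transient bounded degree graph
has non-constant bounded harmonic functions of finite energy if it admits a
regular map to a bounded degree planar graph; see \cite{CG,H} for later
developments in the planar case. The second question of \cite{BCG} on excluded
minors asks whether transient bounded degree graphs with an excluded minor are
non-Liouville. The answer is yes.

\begin{thm}[Roughly minor-free networks]\label{t:rough}
Let $G$ be a transient network with bounded local geometry, and let $G'$ be a
connected graph with no $K_\infty$ minor. Suppose either that there is a rough
isometry from $G$ to $G'$, or that $G'$ has bounded degrees and there is a
regular map from $G$ to $G'$. Then the Poisson boundary of $G$ has no atoms, and
$G$ has non-constant bounded harmonic functions of finite energy.

In the case of a rough isometry, the conclusions of Theorem~\ref{t:minor} also
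hold for the random walk on $G$, with the hypothesis of \textup{(3)} imposed on
$G'$.
\end{thm}

\subsection{The Martin boundary}
The \textbf{Martin kernel} of a vertex $u$ is the function
$M_u(v)=P_v(\text{hit }u)/P_\rho(\text{hit }u)$. The \textbf{Martin boundary}
consists of the pointwise limits of the functions $M_u$ as $u$ leaves every
finite set. Hutchcroft and Peres \cite[Theorem 1.4]{HP}, using \cite{ABGN},
identified it with $\T$ for simple proper plane triangulations with bounded
local geometry. This fails for general networks. For instance, the binary tree
has two Martin boundary points over each dyadic point of $\T$. We show that,
away from the arcs $J_i$, there are never more than countably many exceptions.
Choose a point $\theta(v)\in I(v)$ for each vertex $v$.

\begin{thm}[Comparison with the Martin boundary]\label{t:martin}
Let $G$ be a transient, uniquely absorbing plane network. There is a set
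$\Lambda$, consisting of all but countably many points of
$\T\setminus\bigcup_iJ_i$, and a map $\theta\mapsto M_\theta$ from $\Lambda$ to
the Martin boundary, with the following properties.
\begin{enumerate}
\item If $\theta\in\Lambda$ and $y(u_n)\to1$, then $M_{u_n}\to M_\theta$ if and
only if $\theta(u_n)\to\theta$.
\item The map $\theta\mapsto M_\theta$ is a homeomorphism onto its image.
\end{enumerate}
\end{thm}

\section{Background}

\subsection{Notation}
An oriented edge $e$ runs from $e^-$ to $e^+$, and $-e$ is its reversal. Paths
may repeat vertices, and we often identify a path with its set of vertices. We
write $\gamma[n,\infty)$ for the tail of $\gamma$ from time $n$, and $|K|$ for
the Lebesgue measure of $K\subseteq\T$.

We use the following standard facts; see \cite[Chapter 14]{LP}. For $A\in\cI$,
the function $h_A(v):=P_v(A)$ is harmonic, and $h_A(X_n)\to\mathbf 1_A$ almost
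surely. Every bounded harmonic function satisfies $h(v)=E_v[\lim_n h(X_n)]$. An
invariant event that is null for $P_\rho$ is null for every $P_v$. We denote the
atoms of $\cI$ by $A_1,A_2,\ldots$. An invariant random variable with values in a
separable metric space is almost surely constant on each atom. For every
$\eps>0$, the event $A_0$ can be partitioned into finitely many invariant events
of probability less than $\eps$.

Let $G$ be a transient network. Self-loops play no role in our results, and we
delete them. Let $c(v)$ be the total conductance at $v$, and let $g(u,v)$ be the
expected number of visits to $v$ from $u$, divided by $c(v)$. The function $g$ is
symmetric. We scale the conductances so that $g(\rho,\rho)=1$, and define the
\textbf{height} of $v$ to be
\[
y(v):=P_v(\text{never visit }\rho)=1-g(v,\rho)\in[0,1).
\]
A path is \textbf{escaping} if its heights tend to $1$. The random walk is
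almost surely escaping.

\subsection{Minors}\label{s:minors}
A simple graph $H$ is a \textbf{minor} of $G'$ if there are disjoint connected
sets of vertices of $G'$, indexed by the vertices of $H$, such that sets with
adjacent indices are joined by an edge.

We will construct minors of $G'$ while working in another graph $G$. A
\textbf{routing} of $G$ in $G'$ assigns to each vertex $v$ of $G$ a non-empty
connected set $\Phi(v)$ in $G'$, so that $\Phi(u)\cup\Phi(v)$ is connected
whenever $u$ and $v$ are adjacent. Then $\Phi(S):=\bigcup_{v\in S}\Phi(v)$ is
connected whenever $S$ is. Put
\[
S^+:=\{u:\Phi(u)\cap\Phi(S)\ne\emptyset\}.
\]
We call $S$ and $T$ \textbf{separated} if $\Phi(S)\cap\Phi(T)=\emptyset$, or
equivalently if $S^+\cap T=\emptyset$. For the \textbf{trivial routing}, in
which $G'=G$ and $\Phi(v)=\{v\}$, separated just means disjoint.

A \textbf{model} of $H$ consists of connected sets $B_i$ and $Q_{ij}$ in $G$,
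indexed by the vertices and edges of $H$, such that $Q_{ij}$ meets $B_i$ and
$B_j$, and all other pairs of these sets are separated. This is a variant of the
notion of a fat minor \cite{GP}. If $H$ has a model then $H$ is a minor of $G'$:
join $\Phi(B_i)$ to $\Phi(B_j)$ by a shortest path inside $\Phi(Q_{ij})$, and add
the inner vertices of this path to one of the two sets.

\subsection{Square Tiling}\label{s:tiling}
A \textbf{plane network} is a network with an embedding in $\R^2$, not
necessarily proper. It is \textbf{uniquely absorbing} if, for each finite
subgraph, exactly one component of its complement in the plane has positive
probability of containing a tail of the walk. For a transient network of this
kind, the construction of \cite{BSb} (see also \cite{G} and
\cite[Section 2.3]{HP}) assigns to each edge $e=uv$ a closed arc
$I(e)\subseteq\T$ of length $c(e)|y(u)-y(v)|$. The arc is a point if
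$y(u)=y(v)$. We use only the following properties.
\begin{enumerate}
\item[(T1)] The rectangles $I(uv)\times[y(u),y(v)]$, where $y(u)\le y(v)$, have
disjoint interiors.
\item[(T2)] The union $I(v)$ of the arcs of the edges at $v$ is connected. Up to
finitely many points, it is covered by the arcs of the edges going strictly up
from $v$ and, if $v\ne\rho$, also by the arcs of the edges going strictly down
from $v$.
\item[(T3)] For almost every $\theta$ and every $t<1$, only finitely many
rectangles meet $\{\theta\}\times[0,t]$.
\end{enumerate}
With our normalisation, $I(\rho)=\T$. We write $I(U)=\bigcup_{v\in U}I(v)$,
which is connected if $U$ is. A vertex or edge is \textbf{wide} if its arc has
positive length.

\section{The Poisson Boundary}\label{s:poisson}

In this section $G$ is a transient, uniquely absorbing plane network. The main
step is the following estimate, which is in the spirit of Hall's projection
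lemma for harmonic measure \cite{Hall}. It is essential that the coefficient of
$p$ is exactly $1$.

\begin{prop}[Width estimate]\label{p:width}
Let $A\in\cI$ have probability $p=P_\rho(A)\in(0,1)$. There is $b<1$ with the
following property. For every $\eps>0$ there is $r<1$ such that
\[
|I(U)|\le p+\eps
\]
for every connected set $U\subseteq\{v:h_A(v)>b,\ y(v)>r\}$.
\end{prop}

To prove it, we express the horizontal distance between the ends of a path in
$U$ as its expected algebraic intersection number with a random path. We then
show that, up to a small error, this number vanishes with probability $1-p$ and
is at most $1$ in absolute value.

\subsection{Paths in the cylinder}
Let $(v_0,e_1,v_1,\dots,e_n,v_n)$ be a path whose end vertices are wide. Choose
an \textbf{abscissa} $a_j\in I(e_j)$ for each $j$, interior to $I(e_j)$ if $e_j$
is wide. Choose also $a_0$ interior to $I(v_0)$ and $a_{n+1}$ interior to
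$I(v_n)$. Consider the curve that crosses the rectangle of $e_j$ vertically at
$a_j$, and moves from $a_j$ to $a_{j+1}$ within $I(v_j)\times\{y(v_j)\}$. Replace
each maximal horizontal piece of this curve by the monotone curve that is
homotopic to it, with fixed endpoints, in its circle. This does not enlarge the
image of the piece. We call the result a \textbf{drawing} of the path. Escaping
paths, and two-sided paths escaping in both directions, are drawn in the same
way.

\begin{lemma}\label{l:draw}
If drawings of two paths intersect, then the paths have a common vertex.
\end{lemma}

\begin{proof}
Let $(a,t)$ lie on a drawing of a path $\pi$. We claim that almost every $a'$
near $a$ lies in the arc of an edge $uv$ with $u\in\pi$ and $y(u)\le t<y(v)$.
This is clear if $(a,t)$ is interior to a vertical crossing of a rectangle.
Otherwise $(a,t)$ lies on a horizontal piece, possibly of length zero. The piece
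is covered by the arcs of finitely many vertices of $\pi$ of height $t$, and each
of its ends is interior to one of these arcs. Since the piece is monotone, these
arcs cover a neighbourhood of $a$, and the claim follows from (T2).

If two drawings contain $(a,t)$, apply the claim to both with the same $a'$,
chosen not to be an endpoint of the arc of any edge. The two edges obtained are
equal by (T1), and their lower endpoint lies on both paths.
\end{proof}

For $U\subseteq V$, let $\Acc(U)$ be the closed set of those $\theta\in\T$ for
which there are $u_n\in U$ with $y(u_n)\to1$ and
$\operatorname{dist}(I(u_n),\theta)\to0$.

\begin{lemma}\label{l:sep}
Let $U$ and $W$ be disjoint connected sets of vertices, and let $\theta,\theta'$
be distinct points of $\Acc(U)$. Then $W$ does not contain two escaping paths
whose limit sets lie in different components of $\T\setminus\{\theta,\theta'\}$.
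\end{lemma}

\begin{proof}
Suppose that it does, and call the limit sets $J$ and $J'$. Join the two paths
within $W$, and let $D$ be a drawing of the resulting two-sided path. Its two
ends accumulate only in $J\times\{1\}$ and $J'\times\{1\}$. Hence $D$ misses all
sufficiently small open boxes around $(\theta,1)$ and $(\theta',1)$.

Each of these boxes meets the segment of a vertex $u\in U$, and we may take $u$
to be wide. Indeed, if $u$ is not wide, follow a path in $U$ from $u$ to a vertex
of a different height. The segment of the first wide vertex on this path contains
that of $u$. We can therefore draw a path in $U$ from one box to the other.
Extend this drawing vertically to the top circle at both ends. By
Lemma~\ref{l:draw}, the resulting curve misses $D$. It meets the top circle only
in its endpoints, which separate $J$ from $J'$ if the boxes are small. Now cut
$D$ far out at both ends and extend it vertically too. We obtain two disjoint
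curves in the cylinder whose endpoints interlace on the top circle, which is
impossible.
\end{proof}

Next, let $0<s<t<1$ be numbers that are not heights of vertices. We
\textbf{subdivide} $G$ at these heights by inserting a vertex wherever an edge
crosses height $s$ or $t$, dividing the resistance of the edge in proportion to
the height differences. The function $y$ and all harmonic functions extend
linearly along edges, and cutting the rectangles gives a tiling satisfying
(T1)--(T3). The new walk, observed on the old vertices and with consecutive
repetitions deleted, is the old walk.

Let $L_s$ and $L_t$ be the sets of new vertices at heights $s$ and $t$, and let
$\tau_s$ and $\tau_t$ be their hitting times. The \textbf{crossing} is the part
of the walk from its last visit to $L_s$ before $\tau_t$ until $\tau_t$. The next
lemma, and its consequence \eqref{e:drift} below, are versions of observations of
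Georgakopoulos \cite[Section 6]{G}; see also \cite[Section 3]{BGS}.

\begin{lemma}\label{l:level}
Start the walk on the subdivided network at $\rho$.
\begin{enumerate}
\item The first and the last vertex of $L_t$ visited by the walk are each equal
to $x\in L_t$ with probability $|I(x)|$. The same holds for $L_s$.
\item The crossing starts at $x\in L_s$ with probability $|I(x)|$.
\item Let $e$ be an oriented edge whose endpoints have heights in $[s,t]$. The
expected number $m(e)$ of traversals of $e$ by the crossing is finite, and
\[
m(e)-m(-e)=c(e)\big(y(e^+)-y(e^-)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_t$ be the analogue of $g$ for the walk killed at $\tau_t$. If $y(v)\le t$,
then symmetry and the strong Markov property give
\[
g_t(\rho,v)=g_t(v,\rho)=g(v,\rho)-E_v[g(X_{\tau_t},\rho)]=t-y(v).
\]
Let $x\in L_t$ have lower neighbour $u$ and upper neighbour $w$. The probability
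that $X_{\tau_t}=x$ is $g_t(\rho,u)c(ux)=|I(x)|$. By optional stopping, the walk
from $w$ avoids $L_t$ with probability $(y(w)-t)/(1-t)$. So the last visit to
$L_t$ is at $x$ with probability
\[
g(\rho,x)\,c(xw)\,\frac{y(w)-t}{1-t}=|I(x)|.
\]
The same argument applies to $L_s$.

A traversal of $e$ that starts before $\tau_t$ belongs to the crossing exactly
when the walk from $e^+$ then reaches $L_t$ before $L_s$. Hence
\[
m(e)=\big(t-y(e^-)\big)\,c(e)\,\frac{y(e^+)-s}{t-s}.
\]
This gives (3), and taking $e^-\in L_s$ gives (2).
\end{proof}

\subsection{Proof of Proposition~\ref{p:width}}
Write $h=h_A$. Since $p<1$, we have $h<1$ everywhere, and there is an escaping
path $\beta$ from $\rho$ along which $h\to0$. Put
\[
a:=\max_\beta h<1,\qquad b:=\frac{1+a}2,\qquad \lambda:=b-a=1-b<\frac12 .
\]

Let $F=\{v:I(v)=\T\}$. By Lemma~\ref{l:draw}, every escaping path from $\rho$
visits every vertex of $F$. Optional stopping then gives $h=p$ on $F$. Since
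$h(X_n)\to\mathbf 1_A$, the set $F$ is finite.

As $n\to\infty$ we have $\delta_n:=E_\rho[h(X_n)(1-h(X_n))]\to0$ and
$P_\rho(h(X_n)\ge b)\to p$. Choose $n$ so that $F$ is within graph distance $n$
of $\rho$ and
\begin{equation}\label{e:n}
P_\rho(h(X_n)\ge b)+\frac{72\delta_n}{\lambda^2}
+\frac{3\sqrt{\delta_n}}{\lambda}\le p+\eps .
\end{equation}
Let $r<1$ be the largest height of a vertex within distance $n+1$ of $\rho$.
Suppose, for a contradiction, that $U\subseteq\{h>b,\ y>r\}$ is connected and
$|I(U)|>p+\eps$. We may assume that $U$ is finite.

\medskip\noindent\emph{Step 1: a path with large horizontal displacement.}
Define a covering graph $\tilde G$ of $G\setminus F$ as follows. Its vertices are
the pairs consisting of a vertex $v\notin F$ and a lift of $I(v)$ to $\R$. An
edge $uv$ joins those lifts of $I(u)$ and $I(v)$ that contain a common lift of
$I(uv)$. Drawings of paths in $G\setminus F$ lift to drawings of paths in
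$\tilde G$ in the strip $\R\times[0,1]$. Lemma~\ref{l:draw} holds for these, with
the same proof.

Lift a spanning tree of $U$ to $\tilde G$. The union of the lifted arcs of its
vertices has measure greater than $p+\eps$. By (T2), it contains real numbers
$\theta_1,\theta_2$ with
\begin{equation}\label{e:far}
|\theta_2-\theta_1|>p+\eps ,
\end{equation}
where $\theta_i$ is interior to the lifted arc of an edge $e_i$ going up from a
vertex $v_i$ of the tree. Choose distinct numbers $s$ and $t$, slightly larger
than $y(v_1)$ and $y(v_2)$ respectively, that are not heights of vertices.
Exchanging the indices if necessary, we have $r<s<t$.

From now on we work in the network subdivided at $s$ and $t$. This changes
neither $F$ nor the first $n$ steps of the walk, and we still have $h\le a$ on
$\beta$. Let $\sigma$ be the path that starts at the vertex $x_1\in L_s$ on
$e_1$, descends to $v_1$, follows the tree to $v_2$, and climbs $e_2$ to $L_t$.
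If $s$ and $t$ are close enough to $y(v_1)$ and $y(v_2)$, then $h>b$ and $y>r$ on
$\sigma$. A lift $\tilde\sigma$ of $\sigma$ has a drawing from $(\theta_1,s)$ to
$(\theta_2,t)$. We record the following fact:
\begin{equation}\label{e:beta}
\text{a path in $\tilde G$ joining two different lifts of $\sigma$ projects to a
path meeting $\beta$.}
\end{equation}
Indeed, prolong the path along the lifts of $\sigma$ until it joins two different
lifts of $x_1$. Its projection then has a drawing that is a non-contractible
loop, and this loop must intersect a drawing of $\beta$. Since $\sigma$ and
$\beta$ are disjoint, \eqref{e:beta} follows from Lemma~\ref{l:draw}.

\medskip\noindent\emph{Step 2: a random path with no horizontal drift.}
Let $\Gamma^1$ have the law of the walk from $\rho$ up to time $\tau_s$, let
$\Gamma^2$ have the law of the crossing, and let $\Gamma^3$ have the law of the
walk from its last visit to $L_t$ onwards. By Lemma~\ref{l:level}, we can couple
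these so that each starts where the previous one ends. Their concatenation
$\Gamma$ is an escaping path that visits each of $L_s$ and $L_t$ exactly once.

Draw $\Gamma$, using independent uniform abscissae for the steps of $\Gamma^2$.
Give the step just before $\Gamma^2$ the same abscissa as the first step of
$\Gamma^2$, and the step just after $\Gamma^2$ the same abscissa as its last
step. Let $\tilde\Gamma$ be a lift of the part of $\Gamma$ that begins at the
first wide vertex after its last visit to $F$. The drawing of $\tilde\Gamma$
starts at height at most $r$. It meets heights $s$ and $t$ in single points
$(\Theta_s,s)$ and $(\Theta_t,t)$. By Lemma~\ref{l:level} and (T1), both
$\Theta_s$ and $\Theta_t$ are uniform modulo $1$. We claim that
$\Theta_t-\Theta_s$ is integrable and that
\begin{equation}\label{e:drift}
\E[\Theta_t-\Theta_s]=0 .
\end{equation}

Fix $\theta_0$ that satisfies (T3) and is not an endpoint of the arc of any edge.
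The net number of times that the drawing of $\Gamma^2$ crosses
$\{\theta_0\}\times[0,1]$ from left to right is
$\lfloor\Theta_t-\theta_0\rfloor-\lfloor\Theta_s-\theta_0\rfloor$. This differs
from $\Theta_t-\Theta_s$ by the difference of two uniform variables on $[0,1]$,
so it suffices to show that it is integrable with mean zero. We may count the
crossings before the horizontal pieces are made monotone. They then occur only at
the finitely many vertices $v$ with $s<y(v)<t$ and $\theta_0\in I(v)$, and the
number of visits to each of these has finite mean.

For such a vertex $v$, let $R$ be the part of the proper arc $I(v)$ to the right
of $\theta_0$. For each edge $e$ at $v$, let $q(e)$ be the probability that an
abscissa chosen for $e$ lies in $R$. By Lemma~\ref{l:level}(3) and (T2), the
expected net number of crossings made at $v$ is
\[
\sum_{e^-=v}\big(m(e)-m(-e)\big)q(e)
=\sum_{e\text{ up from }v}|I(e)\cap R|-\sum_{e\text{ down from }v}|I(e)\cap R|=0.
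\]
This proves \eqref{e:drift}.

\medskip\noindent\emph{Step 3: the intersection number.}
Put
\[
N:=\lfloor\theta_2-\Theta_t\rfloor-\lfloor\theta_1-\Theta_s\rfloor .
\]
Both fractional parts are uniform, so \eqref{e:drift} gives
\begin{equation}\label{e:EN}
\E[N]=\theta_2-\theta_1 .
\end{equation}
Almost surely, exactly $|N|$ integers $k$ lie strictly between
$\theta_1-\Theta_s$ and $\theta_2-\Theta_t$. For each such $k$, one endpoint of
the drawing of the translate $\tilde\sigma-k$ lies to the left of the drawing of
$\tilde\Gamma$ at its own height, and the other lies to the right. Attach
horizontal half-lines to these endpoints, pointing left and right respectively.
We obtain a curve that runs the whole length of the strip, at heights in a
compact subinterval of $(r,1)$. The drawing of $\tilde\Gamma$ must intersect this
curve, and it misses the two half-lines. By Lemma~\ref{l:draw}, the path
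$\tilde\Gamma$ therefore meets $\tilde\sigma-k$.

Thus $\tilde\Gamma$ meets at least $|N|$ different lifts of $\sigma$. These
meetings occur after time $n$ of $\Gamma$, since $y>r$ on $\sigma$. By
\eqref{e:beta}, the path $\Gamma$ visits $\beta$ between visits to different
lifts. Consequently,
\begin{equation}\label{e:up}
\begin{gathered}
\text{if $N\ne0$, then the sequence $\langle h(\Gamma_j)\rangle_{j\ge n}$ takes a
value greater than $b$}\\
\text{and makes at least $|N|-1$ upcrossings of $[a,b]$.}
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 4: bounding the intersection number.}
Call a path \emph{low} if $h\le\lambda$ all along it, \emph{high} if $h\ge b$ all
along it, and \emph{unsteady} otherwise. For the walk on the subdivided network,
$h(X_j)$ is a martingale with values in $[0,1]$, so that
\[
E_\rho\Big[\big(\lim_j h(X_j)-h(X_n)\big)^2\Big]
\le E_\rho[h(X_n)]-E_\rho[h(X_n)^2]=\delta_n .
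\]
By the upcrossing inequality, the expected number of upcrossings of $[a,b]$ after
time $n$ is at most $\sqrt{\delta_n}/\lambda$. By Markov's inequality and Doob's
maximal inequality, the probability that $X[n,\infty)$ is unsteady is at most
\[
P_\rho\Big(\frac\lambda2<h(X_n)<1-\frac\lambda2\Big)
+P_\rho\Big(\sup_{j\ge n}|h(X_j)-h(X_n)|\ge\frac\lambda2\Big)
\le\frac{8\delta_n}{\lambda^2}.
\]

The path $\Gamma[n,\infty)$ consists of three pieces: $\Gamma^1$ from time $n$,
then $\Gamma^2$, then $\Gamma^3$. Each has the law of a subpath of $X[n,\infty)$,
so both bounds apply to each. Suppose that no piece is unsteady. Since
consecutive pieces share a vertex, either all three are low or all three are
high. By \eqref{e:up}, we have $N=0$ in the first case and $|N|\le1$ in the
second. The second case has probability at most $P_\rho(h(X_n)\ge b)$.

The probability that some piece is unsteady is at most $24\delta_n/\lambda^2$. In
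that case, \eqref{e:up} bounds $|N|$ by $3$ plus the total number of upcrossings
made within the three pieces. Altogether, $\E|N|$ is at most the left side of
\eqref{e:n}. This contradicts \eqref{e:far} and \eqref{e:EN}. \qed

\subsection{Proof of Theorem~\ref{t:main}}
Write $J=J(X)$. This is an invariant random variable in the space of compact
subsets of $\T$. Applying Proposition~\ref{p:width} to the tails of the walk
shows that, for every $A\in\cI$,
\begin{equation}\label{e:upper}
|J|\le P_\rho(A)\qquad\text{almost surely on }A .
\end{equation}
(This is trivial if $P_\rho(A)$ is $0$ or $1$.) In the other direction, we claim
that
\begin{equation}\label{e:lower}
P_\rho(J\subseteq K)\le|K|\qquad\text{for every closed }K\subseteq\T .
\end{equation}
Let $O\supseteq K$ be open and fix $n$. Subdivide at heights $s<t$ lying above
all vertices within distance $n+1$ of $\rho$. The first vertex of $L_t$ to be
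visited lies on an edge incident to $X_m$ for some $m\ge n$. Hence, by
Lemma~\ref{l:level},
\[
P_\rho\big(I(X_m)\subseteq O\text{ for all }m\ge n\big)
\le\sum_{x\in L_t:\,I(x)\subseteq O}|I(x)|\le|O| .
\]
Letting $n\to\infty$ and then $O\downarrow K$ gives \eqref{e:lower}.

On an atom $A_i$ of probability $p_i$, the set $J$ almost surely equals a fixed
set $J_i$. By \eqref{e:upper} and \eqref{e:lower}, we have $|J_i|=p_i$. For
$i\ne j$, \eqref{e:lower} gives $|J_i\cup J_j|\ge p_i+p_j$, so the arcs have
disjoint interiors. Partitioning $A_0$ into events of small probability and
applying \eqref{e:upper}, we see that $J$ is almost surely a single point
$\theta_\infty$ on $A_0$. For closed $K$ and every $l$, \eqref{e:lower} gives
\[
P_\rho(A_0\cap\{\theta_\infty\in K\})
\le\Big|K\cup\bigcup_{i\le l}J_i\Big|-\sum_{i\le l}p_i
=\Big|K\setminus\bigcup_{i\le l}J_i\Big| .
\]
So the law of $\theta_\infty$ on $A_0$ is at most Lebesgue measure restricted to
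$\T\setminus\bigcup_iJ_i$. The two measures have the same total mass, and are
therefore equal. This proves (1).

For (2), it suffices to show that each $A\in\cI$ agrees almost surely with an
event determined by $J$. Since $A_i=\{J=J_i\}$ almost surely for $i\ge1$, we may
assume that $A\subseteq A_0$. We use a counting argument of the kind behind
Bagemihl's theorem on ambiguous points \cite{Bag}. Let $B$ be the union of the
sets $\Acc(U)$ over the countably many components $U$ of $\{h_A>1/2\}$. This is a
Borel set. Almost surely on $A$, a tail of the walk lies in one of these
components, so that $\theta_\infty\in B$.

Almost surely on $A_0\setminus A$, a tail of the walk lies in a component $W$ of
$\{h_A<1/2\}$. By Lemma~\ref{l:sep}, for each pair $(U,W)$, at most three points
of $\Acc(U)$ are limit sets of escaping paths in $W$. There are countably many
pairs, and the law of $\theta_\infty$ has no atoms. Hence
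$\theta_\infty\notin B$ almost surely on $A_0\setminus A$. So $A$ is almost
surely the event that $J$ is a single point of $B$. \qed

\begin{remark}
Let $\mathcal P_0=\{\T\},\mathcal P_1,\ldots$ be successively finer divisions of
$\T$ into finitely many closed arcs. Join each $K\in\mathcal P_n$, $n\ge1$, to
the arc of $\mathcal P_{n-1}$ containing it by an edge of conductance $2^n|K|$.
In the resulting tree, $y(K)=1-2^{-n}$ and $I(K)=K$. Given any closed arcs $J_i$
of positive length with disjoint interiors, choose the division points to be
dense in the complement of these interiors, and to avoid the interiors. Then the
arcs of Theorem~\ref{t:main} are exactly the $J_i$.
\end{remark}

\section{Graphs with an Excluded Minor}

Let $G$ be a countable connected graph. A \textbf{gauge} is a monotone,
subadditive function $\kappa$ from subsets of $V$ to $[0,\infty]$ that is
positive and finite on singletons. It defines a metric $d_\kappa$, in which the
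distance between distinct vertices is the infimum of $\kappa(S)$ over finite
connected sets $S$ containing both. Note that
\begin{equation}\label{e:single}
\kappa(\{v\})\le d_\kappa(v,\xi)\qquad
\text{for every point $\xi\ne v$ of the completion.}
\end{equation}
An infinite path $\gamma$ is \textbf{thin} if $\kappa(\gamma[n,\infty))\to0$. A
thin path converges to a point of the completion outside $V$. If finitely many
thin paths have the same limit, then their $n$th vertices lie in a finite
connected set whose gauge tends to $0$ as $n\to\infty$.

Fix a routing of $G$ in a graph $G'$ such that each $\{v\}^+$ is finite. Then
\begin{equation}\label{e:small}
\text{for each finite $T\subseteq V$, every set of sufficiently small gauge is
separated from $T$.}
\end{equation}
The following criterion is the common source of Theorems~\ref{t:minor}
and~\ref{t:rough}. Its use of independent paths is related to the three-walk
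argument of \cite{BCG}, and to the construction of minors from flows of small
congestion by Biswal, Lee and Rao \cite{BLR}.

\begin{prop}[Criterion for an infinite clique minor]\label{p:clique}
Let $\gamma$ be a random infinite path in $G$, and let $\kappa$ be a gauge such
that, for some constant $C$,
\[
\P(\gamma\text{ meets }S^+)\le C\kappa(S)\qquad\text{for all }S\subseteq V .
\]
Suppose that there is a point $\xi$ such that, with positive probability,
$\gamma$ is thin and converges to $\xi$. Then $G'$ has a $K_\infty$ minor.
\end{prop}

\begin{proof}
Conditioning on this event only changes $C$, so we may assume that it has
probability one. Let $\gamma^1,\gamma^2,\ldots$ be independent copies of
$\gamma$. For $i\ne j$,
\[
\P\big(\gamma^i\text{ meets }\gamma^j[l,\infty)^+\,\big|\,\gamma^j\big)
\le C\kappa(\gamma^j[l,\infty))\xrightarrow[l\to\infty]{}0 .
\]
So, almost surely, some tail of $\gamma^j$ is separated from $\gamma^i$.

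Enumerate the finite connected subsets of $V$. For $i<j$ and $l\ge1$, let
$Q^l_{ij}$ be the first of them that meets both $\gamma^i[l,\infty)$ and
$\gamma^j[l,\infty)$ and has gauge at most $2^{-l}$. For $k\notin\{i,j\}$, this
set is independent of $\gamma^k$. By Borel--Cantelli, it is almost surely
separated from $\gamma^k$ for all large $l$.

Fix an outcome with all these properties. We construct a model of $K_\infty$ in
stages. At stage $j$, let $B_j$ be a tail of $\gamma^j$ that is separated from
$B_1,\dots,B_{j-1}$ and, using \eqref{e:small}, from the finitely many finite
sets $Q$ chosen so far. Then, for $i=1,\dots,j-1$ in turn, put
$Q_{ij}=Q^l_{ij}$. Here $l$ is taken so large that this set meets $B_i$ and
$B_j$, and is separated from all the other sets chosen so far.
\end{proof}

\subsection{Proof of Theorem~\ref{t:minor}}\label{s:pfminor}
Let $\kappa(S)=P_\rho(X\text{ hits }S)$, so that $d_\kappa$ is the hitting metric
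$d$. With Theorem~\ref{t:rough} in mind, we impose the hypotheses on minors on a
graph $G'$ in which the graph of the chain is routed. We assume that each
$\{v\}^+$ is finite and that, for some $C\ge1$,
\begin{equation}\label{e:H}
\kappa(S^+)\le C\kappa(S),\qquad d(u,v)\le C\kappa(\{v\}),\qquad f(u)\le Cf(v)
\end{equation}
for all $S\subseteq V$, all $v$ and $u\in\{v\}^+$, and all non-negative harmonic
functions $f$. For Theorem~\ref{t:minor} itself, take the trivial routing and
$C=1$.

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
Let $X$ and $Y$ be independent trajectories, and let $\mathcal M$ be the event
that they have infinitely many states in common. On $\mathcal M$, the sequences
$h_A(X_n)$ and $h_A(Y_n)$ cannot have different limits. Hence, for each
$A\in\cI$, we have $\mathbf 1_A(X)=\mathbf 1_A(Y)$ almost surely on
$\mathcal M$. Partitioning $A_0$ into invariant events of probability less than
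$\eps$ gives $\P(\mathcal M,\ X\in A_0)\le\eps$. So, almost surely on
$\mathcal M$, the two trajectories belong to the same atom.

By transience, $\mathcal M$ occurs exactly when $Y$ hits every tail of $X$, up to
a null event. Therefore
\begin{equation}\label{e:thin}
\lim_{n\to\infty}\kappa(X[n,\infty))=\P(\mathcal M\mid X).
\end{equation}
It follows that $X$ is almost surely thin on $A_0$, and (2) follows from
Proposition~\ref{p:clique}.

Now let $A$ be an atom. For each fixed $X$, the event $\mathcal M$ is invariant
in $Y$, so $\P(\mathcal M,\ Y\in A\mid X)$ is either $0$ or $P_\rho(A)$. This
quantity is also an invariant function of $X$, and so is almost surely constant
on $A$. If the constant were $0$, then $X$ would be thin on $A$ by
\eqref{e:thin}. Its limit is invariant, and would be constant on $A$,
contradicting Proposition~\ref{p:clique}. So the constant is $P_\rho(A)$, which
proves (1).
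\end{proof}

\begin{proof}[Proof of \textup{(3)}]
We may assume that $P_\rho(A_0)>0$. Since $L^1(P_\rho)$ is separable, $\cI$ is
generated up to null sets by a real invariant random variable $Z$. Condition on
$A_0$, and take a regular conditional law of the trajectory given
$X_\infty=\xi$. Let $\nu_\xi$ be the resulting law of $Z$. It suffices to show
that the support of $\nu_\xi$ has at most $k$ points for almost every $\xi$. We
can then let $\iota$ be the rank of $Z$ in the support of $\nu_{X_\infty}$.

Suppose not. Then there are disjoint intervals $D_0,\dots,D_k$ with rational
endpoints such that the set of $\xi$ with $\nu_\xi(D_i)>0$ for every $i$ has
positive measure. Put $h_i(v)=P_v(Z\in D_i)$. For almost every such $\xi$ and
every $i$, some component of $\{h_i>1-1/(2C)\}$ contains a thin path converging
to $\xi$. By (2), this applies to uncountably many $\xi$, whereas there are only
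countably many components. Hence we can find distinct points
$\xi_1,\dots,\xi_m$, and a component $U_i$ of $\{h_i>1-1/(2C)\}$ for each $i$,
such that $U_i$ contains a thin path $\gamma^{ij}$ converging to $\xi_j$ for all
$i$ and $j$.

The sets $U_i$ are pairwise separated. Indeed, \eqref{e:H} applied to $1-h_i$
shows that $h_i>1/2$ on $U_i^+$, while $\sum_ih_i\le1$. Let $O_j$ be the set of
vertices within distance $\delta$ of $\xi_j$. By \eqref{e:single} and
\eqref{e:H}, the set $O_j^+$ lies within distance $(C+1)\delta$ of $\xi_j$. So we
may fix $\delta>0$ such that the sets $O_j$ are pairwise separated too.
Discarding initial segments, we assume that $\gamma^{ij}\subseteq U_i\cap O_j$.

Let $B_i\subseteq U_i$ be a finite connected set containing the starting points
of $\gamma^{i1},\dots,\gamma^{im}$. For large $n$, the vertices
$\gamma^{0j}_n,\dots,\gamma^{kj}_n$ lie in a connected set $W_j$ of arbitrarily
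small gauge. We can therefore arrange that $W_j\subseteq O_j$ and, by
\eqref{e:small}, that $W_j$ is separated from $\bigcup_iB_i$. Put
\[
Q_{ij}=\{\gamma^{ij}_0,\dots,\gamma^{ij}_n\}\subseteq U_i\cap O_j .
\]
The sets $B_i$, $W_j$ and $Q_{ij}$ form a model of $K_{k+1,m}$, a contradiction.
\end{proof}

The bounds stated after Theorem~\ref{t:minor} follow because planar graphs have
no $K_{3,3}$ minor, and because $K_t$ is a minor of $K_{t-1,t-1}$.

\subsection{Sharpness}\label{s:sharp}
Let $T$ be the rooted binary tree, and write $|v|$ for the depth of $v$. Choose a
set $S$ of vertices that contains the root and a descendant of every vertex, and
satisfies $\sum_{v\in S}2^{-|v|}<\infty$. Form $G$ from $k$ copies of $T$ by
identifying the $k$ copies of each vertex of $S$, keeping multiple edges. Then
$G$ has bounded degrees and is, up to multiple edges, a minor of the Cartesian
product of $T$ and $K_k$. This product has tree-width at most $k$: along each
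edge $uv$ of $T$, replace the copies of $u$ by those of $v$ one at a time. So $G$
has no $K_{k+2}$ or $K_{k+1,k+1}$ minor, and $G$ is planar if $k=2$.

The walk on $G$ projects to simple random walk on $T$, which hits $v$ with
probability $O(2^{-|v|})$ and converges to an end with non-atomic law. In
particular, $\cI$ has no atoms. The projection visits $S$ finitely often, so the
walk on $G$ eventually stays in one copy of $T$. By symmetry, this copy is
uniform and independent of the projection. On the other hand, the preimage of the
subtree rooted at $v$ is connected and is hit with probability $O(2^{-|v|})$.
Hence $X_\infty$ is determined by the projection. Given $X_\infty$, the final
copy is thus an invariant random variable uniform on $k$ values, and $k$ cannot
be reduced in Theorem~\ref{t:minor}(3).

\subsection{Proof of Theorem~\ref{t:rough}}
Let $\phi$ be the given map, and let $L$ be its Lipschitz constant. For each edge
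$uv$ of $G$, choose a path of length at most $L$ from $\phi(u)$ to $\phi(v)$. Let
$\Phi(v)$ be the union of the paths chosen for the edges at $v$. This is a
routing, and if $u\in\{v\}^+$ then $\phi(u)$ is within distance $2L$ of
$\phi(v)$. Under either hypothesis on $\phi$, the sets $\{v\}^+$ therefore have
bounded size.

If $\phi$ is a rough isometry, then $\{v\}^+$ lies in a ball of fixed radius $R$
about $v$. By bounded local geometry, there is $C$ such that
$P_u(\text{hit }v)\ge1/C$ whenever $u$ and $v$ are within distance $R$. All three
inequalities in \eqref{e:H} follow from this and the strong Markov property; for
the second, use the ball as the connecting set. So Section~\ref{s:pfminor} proves
the last assertion of the theorem.

For the first assertion we use a different path and a different gauge. Let
$i(e)=c(e)(y(e^+)-y(e^-))$ be the unit current flow from $\rho$ to infinity,
which has finite energy. Let $\gamma$ start at $\rho$ and leave each vertex along
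an edge with $i(e)>0$, chosen with probability proportional to $i(e)$. This path
is infinite and self-avoiding, and
\begin{equation}\label{e:flow}
\P(\gamma\text{ traverses }e)=i(e)\qquad\text{whenever }i(e)>0 ;
\end{equation}
see \cite[Section 3.1]{LP}. (The inequality $\le$ follows by induction on the
number of steps. Equality holds because the left side defines a unit flow, and
$i$ is the unique unit flow of least energy.) By bounded local geometry,
$\pi(v):=\P(v\in\gamma)$ belongs to $\ell^2(V)$. Fix a strictly positive
$w_0\in\ell^2(V)$, and put
\[
w(v):=w_0(v)+\sum_{u\in\{v\}^+}\pi(u),\qquad \kappa(S):=\sum_{v\in S}w(v).
\]
The relation $u\in\{v\}^+$ is symmetric and has bounded degrees, so
$w\in\ell^2(V)$. We have $\P(\gamma\text{ meets }S^+)\le\kappa(S)$, and
\[
\E[\kappa(\gamma)]=\sum_v\pi(v)w(v)<\infty .
\]
So $\gamma$ is almost surely thin. By Proposition~\ref{p:clique}, its limit
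$\gamma_\infty$ in the completion of $(V,d_\kappa)$ has a law with no atoms.

It remains to transfer this to the random walk. Write
\[
\cE(f,f')=\sum_{uv\in E}c(uv)(f(u)-f(v))(f'(u)-f'(v)).
\]
We use the following facts about a function $f$ of finite energy $\cE(f,f)$ on a
transient network \cite{ALP}, \cite[Chapter 9]{LP}. It has a Royden decomposition
$f=f_0+f_1$, in which $f_0$ is a limit in energy and pointwise of finitely
supported functions, and $f_1$ is harmonic of finite energy. We have
$\cE(g(\cdot,\rho),f)=f_0(\rho)$. Finally, $f(X_n)$ converges almost surely and
$f_1(v)=E_v[\lim_nf(X_n)]$.

Let $f$ be a bounded Lipschitz function on the completion of $(V,d_\kappa)$.
Since $d_\kappa(u,v)\le w(u)+w(v)$ for adjacent vertices, $f$ has finite energy.
By \eqref{e:flow},
\[
\E[f(\gamma_\infty)]-f(\rho)=\sum_{e:\,i(e)>0}i(e)\big(f(e^+)-f(e^-)\big)
=\cE(y,f)=-f_0(\rho),
\]
where the sum converges absolutely by Cauchy--Schwarz. Hence
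\begin{equation}\label{e:same}
\E[f(\gamma_\infty)]=f_1(\rho)=E_\rho\big[\lim_nf(X_n)\big].
\end{equation}

The map $\Psi(\xi)=\langle\min\{1,d_\kappa(\xi,v)\}\rangle_{v\in V}$ from the
completion to $[0,1]^V$ is injective, and finite products of its coordinates are
bounded and Lipschitz. By \eqref{e:same}, the random variables $\lim_n\Psi(X_n)$
and $\Psi(\gamma_\infty)$ have the same mixed moments, and hence the same law. So
$\lim_n\Psi(X_n)$ is an invariant random variable whose law has no atoms, and it
follows that $\cI$ has no atoms. Some coordinate $f$ of $\Psi$ has a non-constant
limit along the walk. Its harmonic part $f_1$ is bounded, non-constant and of
finite energy. \qed

\section{Comparison with the Martin Boundary}

We return to a transient, uniquely absorbing plane network. By the Martin
convergence theorem (see \cite{Dynkin} and \cite[Section 24]{Woess}), the kernels
$M_{X_n}$ almost surely converge pointwise to a random function $M_\infty$, and
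\begin{equation}\label{e:density}
h_A(v)=E_\rho[\mathbf 1_A\,M_\infty(v)]\qquad\text{for all }A\in\cI,\ v\in V .
\end{equation}
For $v\in V$ and $\lambda>0$, put
\[
U_{v,\lambda}=\{u:M_u(v)>\lambda\},\qquad W_{v,\lambda}=\{u:M_u(v)<\lambda\}.
\]

\begin{lemma}\label{l:conn}
Each of the sets $U_{v,\lambda}$ and $W_{v,\lambda}$ is connected or empty.
\end{lemma}

\begin{proof}
Since $M_u(v)=g(v,u)/g(\rho,u)$, these are the sets on which
$\psi=g(v,\cdot)-\lambda g(\rho,\cdot)$ is positive and negative. The function
$\psi$ is bounded and tends to $0$ along the walk almost surely. It is
subharmonic off $v$ and superharmonic off $\rho$. By optional stopping, every
component of $\{\psi>0\}$ contains $v$, and every component of $\{\psi<0\}$
contains $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:martin}]
Let $\Lambda_0=\T\setminus\bigcup_iJ_i$. The arcs $J_i$ are closed and their
lengths are summable. So, for $\theta\in\Lambda_0$, the sets $[x]$ shrink to
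$\{\theta\}$ as $x\to\theta$. By Theorem~\ref{t:main}(1), it follows that
\begin{equation}\label{e:pos}
P_\rho(J(X)\subseteq K)>0\quad
\text{for every open arc $K$ with an endpoint in $\Lambda_0$.}
\end{equation}

For each $v$, choose a countable dense set of numbers $\lambda>0$ with
$P_\rho(M_\infty(v)=\lambda)=0$. For each of them, a tail of the walk almost
surely lies in $U_{v,\lambda}$ or in $W_{v,\lambda}$. We claim that
\[
\Lambda_0\cap\Acc(U_{v,\lambda})\cap\Acc(W_{v,\lambda})
\]
has at most two points. Three such points would divide $\T$ into three open arcs.
By \eqref{e:pos}, each arc would contain the limit set of an escaping path in one
of the two sets. Two of these paths would lie in the same set, contradicting
Lemmas~\ref{l:sep} and~\ref{l:conn}.

Let $\Lambda$ be obtained from $\Lambda_0$ by deleting these points for all the
chosen pairs $(v,\lambda)$, and fix $\theta\in\Lambda$. By \eqref{e:pos}, there
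are sequences $u_n$ with $y(u_n)\to1$ and $\theta(u_n)\to\theta$. For each $v$,
the numbers $M_u(v)$ are bounded by $1/P_\rho(\text{hit }v)$. By the definition
of $\Lambda$, they cannot have two different limits along such sequences. Hence
$M_{u_n}$ converges along every such sequence to the same function $M_\theta$,
which is harmonic and satisfies $M_\theta(\rho)=1$.

To finish the proof of (1), suppose that $y(u_n)\to1$ and $M_{u_n}\to M_\theta$,
but that $\theta(u_n)$ has a subsequential limit $\theta'\ne\theta$. Let $K_1$
and $K_2$ be the components of $\T\setminus\{\theta,\theta'\}$. Apply
\eqref{e:pos} and \eqref{e:lower} to a very short subarc of $K_i$ with endpoint
$\theta$. This shows that the event $\{J(X)\subseteq K_i\}$ contains two disjoint
invariant events $B_i$ and $B_i'$ of positive probability. Let $q>0$ be the least
of these four probabilities.

Let $v\in V$ and $0<\lambda<M_\theta(v)$. Then $\theta$ and $\theta'$ both belong
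to $\Acc(U_{v,\lambda})$. By Lemma~\ref{l:sep}, there is an $i$ such that
$W_{v,\lambda}$ contains no escaping path with limit set in $K_i$. Hence
$M_\infty(v)\ge\lambda$ almost surely on $\{J(X)\subseteq K_i\}$. By
\eqref{e:density}, both $h_{B_i}(v)$ and $h_{B_i'}(v)$ are at least $q\lambda$.
We conclude that
\[
q\,M_\theta\le\max_{i=1,2}\min\{h_{B_i},h_{B_i'}\}.
\]
The right side is bounded, and tends to $0$ along the walk almost surely. So the
non-negative harmonic function $M_\theta$ vanishes, which contradicts
$M_\theta(\rho)=1$. This proves (1).

For (2), fix a metric on the Martin compactification and let
$\theta_n,\theta\in\Lambda$. Choose $u_n$ with $(\theta(u_n),y(u_n))$ within
$1/n$ of $(\theta_n,1)$ and with $M_{u_n}$ within $1/n$ of $M_{\theta_n}$.
Applying (1) to this sequence shows that $\theta_n\to\theta$ if and only if
$M_{\theta_n}\to M_\theta$.
\end{proof}

\end{document}
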